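# A short proof of fast minimization and equivalence testing for deterministic weighted tree automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanneforth, Maletti, and Quernheim showed that a bottom-up deterministic weighted tree automaton $M$ with states $Q$ over a commutative semifield can be minimized in time $\mathcal O(|M|\log|Q|)$, and that two such automata can be tested for equivalence in time $\mathcal O((|M|+|M'|)\log(|Q|+|Q'|))$. A short proof of both bounds is given, which imports only the minimization of unweighted string automata. Minimization takes one partition refinement instead of two, and equivalence reduces to one comparison per transition and final state. These comparisons can also be made without any minimization, in almost linear time.

## 1. Introduction

Weighted tree automata assign probabilities or costs to trees, and they are used in language processing and verification. For deterministic automata, minimization keeps intermediate results small, and equivalence tests answer the queries of learning algorithms.

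Over commutative semifields, Hanneforth, Maletti, and Quernheim [HMQ18] lowered the cost of minimization from $\mathcal O(|M|\cdot|Q|)$ [Mal09] to $\mathcal O(|M|\log|Q|)$. Their argument, first presented in [MQ11], is the only one that we know. As in the string case [Moh97, Eis03], they push weights and then read the weights as labels. A preliminary minimization and a search over its classes provide the pushing weights. A telescoping calculation shows that equivalent states obtain equal labels, and the congruence property and the merging of states are taken from [Mal09].

We remove the preliminary minimization by giving each state its *least* sign of life, on which equivalent states agree automatically. We remove the calculation by working with scalar multiples of states, for which pushing is an isomorphism. The congruence property and the merging then take a few lines each, and we prove them here.

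For equivalence, [HMQ18] improves the bound $\mathcal O(|M|\cdot|M'|)$ of [DHM11]. That proof matches the state classes of the two automata, transports the signs of life, adapts the weight calculation, and finishes with an isomorphism test. Our test needs no coordination between the two automata. We translate each transition of one automaton into the other and check that it remains valid there (Lemma 6.2).

Most of our ingredients are known:

- Pushing by the least accepted word is Eisner's idea for strings [Eis03], and a least one-step context normalizes weights in [MQ14].
- Reductions from unweighted tree automata to string automata or transition systems appear in [ABH+08, JM13, GCZW18].
- Scalar multiples of states form a scalar algebra in the sense of Fülöp and Vogler [FV25]. Lemma 3.2 and the minimality argument are the usual Myhill–Nerode reasoning [Bor03, Mal09, FV25].
- Definitions 4.1 and 5.1 are from [HMQ18], and our translation is a weighted form of their state correspondence.

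What we add is the short route through these ingredients and the equivalence criterion. Theorem 5.2, Corollary 5.3, and Theorem 6.3 give the three main statements of [HMQ18], with no bound on the alphabet or the ranks.

## 2. Preliminaries

The trees over a ranked alphabet $\Sigma$ form the set $T_\Sigma$. A context $c$ is a tree with exactly one leaf $\Box$, and $c[t]$ has $t$ in place of that leaf. In a commutative semifield the non-zero elements form an abelian group under multiplication, and $0$ is absorbing. We never use the addition.

> *From now on, $S$ is a fixed commutative semifield.*

A *deterministic weighted tree automaton* (dwta) $M=(Q,\Sigma,\mu,F)$ has a finite set $Q$ of states, final states $F\subseteq Q$, and a set $\mu$ of transitions
$$\sigma(q_1,\dots,q_k)\xrightarrow{s}q \qquad (\sigma\in\Sigma \text{ of rank } k,\ s\in S\setminus\{0\}),$$
no two of which have the same left-hand side. Such a transition contributes $k+2$ to the size $|M|$. We allow $Q=\emptyset$; if this is unwanted, the empty automaton is given one idle state.

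A *monomial* is a formal product $sq$ with $s\in S$ and $q\in Q$. We write $q$ for $1q$ and identify all $0q$ with a single monomial $0$. Scalars act on the set $X$ of monomials by $r(sq)=(rs)q$, and a map is *homogeneous* if it commutes with scalars. Each symbol acts on $X$ by
$$\sigma_M(s_1q_1,\dots,s_kq_k)=\begin{cases}s_1\cdots s_k\,s\,q&\text{if }\sigma(q_1,\dots,q_k)\xrightarrow{s}q\text{ is in }\mu,\\ 0&\text{if there is no such transition.}\end{cases}$$
This operation is homogeneous in each argument. Evaluating a tree $t$ with these operations gives $h(t)\in X$. Let $f(sq)=s$ if $q\in F$, and $f(sq)=0$ otherwise. The weight of $t$ is $M(t)=f(h(t))$. For another dwta $M'$ we write $Q',F',X',h',f'$. Two dwta are *equivalent* if they give every tree the same weight, and a dwta is *minimal* if no equivalent one has fewer states.

We count time on a unit-cost RAM, read $\log n$ as at least $1$, and take the states and symbols occurring in the input to be numbered consecutively. Products, inverses, and equality tests in $S$ take constant time. To use weights as labels, we must be able to group $r$ weights by equality in time $\mathcal O(r\log r)$, for instance by sorting their representations. This is no additional hypothesis, since [HMQ18] turns weights into labels in linear time.

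The following form of Hopcroft's theorem is the only result imported for the main theorems.

**Fact 2.1** ([VL08]). *Consider an unweighted partial deterministic string automaton with $n$ states and $m$ edges, whose labels are integers in $\mathcal O(m)$. Its states can be partitioned by the languages that they accept in time $\mathcal O((m+n)\log n)$.*

In [VL08] all states are reachable from an initial state. To arrange this, add a new initial state with a freshly labeled edge to every state.

## 3. Signs of life

We first view a dwta $M$ as a string automaton. A *letter* is an expression $a=\sigma(q_1,\dots,q_{i-1},\Box,q_{i+1},\dots,q_k)$. It acts on $x\in X$ by
$$x\cdot a=\sigma_M(q_1,\dots,q_{i-1},x,q_{i+1},\dots,q_k),$$
and words act letter by letter. The *graph* of $M$ has an edge from $p$ to $q$ with label $a$ and weight $s$ whenever $p\cdot a=sq\neq0$. It is deterministic. A transition of rank $k$ yields $k$ edges, so there are at most $|M|$ edges.

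**Definition 3.1.** A word $w$ is a *sign of life* of $q\in Q$ if $f(q\cdot w)\ne0$, that is, if it labels a path from $q$ into $F$. For $x,y\in X$ and $p,q\in Q$ we write

- $x\approx_M y$ if $f(x\cdot w)=f(y\cdot w)$ for all words $w$,
- $p\equiv_M q$ if $p\approx_M sq$ for some $s\ne0$, and
- $p\sim_M q$ if $p$ and $q$ have the same signs of life.

We drop the subscript when it is clear. The relations $\equiv$ and $\sim$ are the Myhill–Nerode equivalence and the weak equivalence of [HMQ18], which are defined there by contexts that may have states at their leaves. Indeed, nesting the letters of a word gives such a context. Conversely, evaluating the subtrees beside the path to $\Box$ shows that each such context acts as a scalar multiple of a word.

A state $q$ is *live* if it has a sign of life. It is *reachable* if it has an *access tree*, that is, a tree $t_q$ such that $h(t_q)$ is a non-zero multiple of $q$. We call $M$ *trim* if all states are reachable and live. In that case $x\approx0$ implies $x=0$.

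**Lemma 3.2.** *Let $M$ be trim.*

1. *The equivalence relation $\approx$ is preserved by scalars and by all operations $\sigma_M$.*
2. *Let $M'$ be any dwta equivalent to $M$. If $h'(t)=s\,h'(u)$ for trees $t,u$ and $s\in S$, then $h(t)\approx s\,h(u)$.*

*Proof.* (1) Scalars and letters preserve $\approx$ by definition. If all arguments of $\sigma_M$ but one are fixed, then it acts as a scalar multiple of a letter. So we can exchange the arguments one at a time.

(2) Given a word $w$, nest its letters and replace every state by an access tree. This yields a context $c$ and a scalar $r\neq0$ with $M(c[v])=r\,f(h(v)\cdot w)$ for all trees $v$. Homogeneity gives $M'(c[t])=s\,M'(c[u])$, and hence $M(c[t])=s\,M(c[u])$. Now cancel $r$. ∎

The next lemma is routine bookkeeping. We spell it out to show that no factor depending on the ranks arises.

**Lemma 3.3.** *In time $\mathcal O(|M|\log|Q|)$ we can make $M$ trim and build its graph, with the labels numbered and the edges sorted by label. Afterwards, an operation $\sigma_M$ of rank $k$ can be evaluated in time $\mathcal O((k+1)\log|Q|)$.*

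*Proof.* Find the reachable states by the usual linear-time search, which counts for each transition the sources not yet reached. Delete the other states and their transitions. Then search backwards from $F$ and delete the states that are not live in the same way. No tree changes its weight. The result is trim because a transition with a live target has only live sources.

For each transition, insert $\sigma q_1\cdots q_k$ into one trie and $\sigma q_k\cdots q_1$ into another. Keep the children of the roots in arrays, and the at most $|Q|$ children of any other node in a balanced search tree. The first trie evaluates $\sigma_M$. The letter with $\Box$ in position $i$ is identified by the pair of nodes $\sigma q_1\cdots q_{i-1}$ and $\sigma q_k\cdots q_{i+1}$. Radix sorting these pairs numbers the labels and sorts the edges in time $\mathcal O(|M|)$. ∎

Let $M$ be trim. A choice of one sign of life $w_q$ for every state $q$ is *uniform* if $w_q$ is empty for $q\in F$, and $w_p=w_q$ whenever $p\sim q$. Its *pushing weights* are $\lambda(q)=f(q\cdot w_q)\ne0$. Algorithm 1 of [HMQ18] makes a uniform choice once $\sim$ has been computed. Following [Eis03], we make one without knowing $\sim$.

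**Lemma 3.4.** *Given the graph of a trim dwta $M$, the pushing weights of a uniform choice can be computed in time $\mathcal O(|M|)$.*

*Proof.* Let $w_q$ be the lexicographically least among the shortest signs of life of $q$. This choice is uniform by definition. A backward breadth-first search gives the distance $d(q)$ from each state $q$ to $F$. If $d(q)=0$, then $\lambda(q)=1$. Otherwise, among the edges from $q$ to states at distance $d(q)-1$, take the one with the least label $a$, say $q\cdot a=sp$. Then $w_q=aw_p$, so $\lambda(q)=s\,\lambda(p)$. We compute these values in order of increasing distance. ∎

**Example 3.5.** Over the rationals, let $e$ be the only final state of the dwta
$$\beta\xrightarrow{1}p,\quad\gamma\xrightarrow{1}q,\quad\sigma(p,p)\xrightarrow{2}e,\quad\sigma(p,q)\xrightarrow{6}e,\quad\sigma(q,p)\xrightarrow{6}e,\quad\sigma(q,q)\xrightarrow{18}e.$$
If $\sigma(\Box,p)$ is the least letter, then $\lambda(p)=2$, $\lambda(q)=6$, and $\lambda(e)=1$.

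## 4. Pushing

We now rescale the states so that all factors between equivalent states become $1$.

> *In this section and the next, $M$ is trim and $\lambda$ denotes the pushing weights of an arbitrary uniform choice.*

**Definition 4.1** ([HMQ18]). The dwta $\mathrm{push}_\lambda(M)$ is obtained from $M$ by changing the weight of each transition $\sigma(q_1,\dots,q_k)\xrightarrow{s}q$ to $\lambda(q)\,s\prod_{i=1}^k\lambda(q_i)^{-1}$.

**Proposition 4.2.** *The dwta $M'=\mathrm{push}_\lambda(M)$ is trim and equivalent to $M$, and ${\equiv_{M'}}={\equiv_M}$. Moreover, for all $s,s'\in S$ and $p,q\in Q$,*
$$sp\approx_{M'}s'q\quad\text{implies}\quad s=s'.\tag{$*$}$$

*Proof.* Only non-zero weights are exchanged, so $M'$ is trim. Let $\pi$ be the homogeneous bijection of $X$ with $\pi(q)=\lambda(q)q$. Definition 4.1 says precisely that
$$\pi(\sigma_M(x_1,\dots,x_k))=\sigma_{M'}(\pi(x_1),\dots,\pi(x_k)),$$
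so $h'=\pi\circ h$. Since $\lambda$ is $1$ on $F$, we have $f'\circ\pi=f$, and the two dwta are equivalent. The displayed identity also shows that $\pi$ commutes with each word up to a non-zero factor depending only on that word. Hence $x\approx_My$ if and only if $\pi(x)\approx_{M'}\pi(y)$, which gives ${\equiv_{M'}}={\equiv_M}$.

The premise of $(*)$ therefore means $s\lambda(p)^{-1}p\approx_Ms'\lambda(q)^{-1}q$. If one of $s,s'$ is zero, then so is the other, since $M$ is trim. Otherwise $p\sim_Mq$, and evaluating both sides on the word $w_p=w_q$ gives $s=s'$. ∎

**Example 4.3.** In Example 3.5, pushing gives the $\beta$- and $\gamma$-transitions the weights $2$ and $6$, and all four $\sigma$-transitions the weight $\frac12$.

## 5. Minimization

Property $(*)$ allows us to treat the weights as labels.

**Definition 5.1** ([HMQ18]). The dwta $\mathrm{alph}(M')$ is obtained from $M'$ by replacing each transition $\sigma(q_1,\dots,q_k)\xrightarrow{s}q$ with $\langle\sigma,s\rangle(q_1,\dots,q_k)\xrightarrow{1}q$.

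Its graph is that of $M'$, except that an edge with label $a$ and weight $s$ now has the label $\langle a,s\rangle$ and weight $1$.

**Theorem 5.2.** *Let $M'=\mathrm{push}_\lambda(M)$ and $N=\mathrm{alph}(M')$. For all states $p,q$,*
$$p\equiv_Mq\iff p\approx_{M'}q\iff p\sim_Nq.$$

*Proof.* The first equivalence is immediate from Proposition 4.2. For the second we compute in $M'$.

Let $p\approx q$. Then $p$ is final if and only if $q$ is. If $p\cdot a=sp'\ne0$, then $q\cdot a\approx sp'$, so $(*)$ gives $q\cdot a=sq'$ for a state $q'\approx p'$. Thus in $N$ every edge leaving $p$ is matched by an equally labeled edge leaving $q$, with targets related by $\approx$, and vice versa. Induction on the length of words gives $p\sim_Nq$.

Conversely, $p$ has at most one sign of life in $N$ of the form $\langle a_1,s_1\rangle\cdots\langle a_n,s_n\rangle$ for given $a_1,\dots,a_n$. The value $f'(p\cdot a_1\cdots a_n)$ is $s_1\cdots s_n$ if there is one, and $0$ otherwise. So $p\sim_Nq$ implies $p\approx q$. ∎

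**Algorithm 1** (minimization).

1. Trim $M$, build its graph, and compute $\lambda$ by Lemma 3.4.
2. Replace $M$ by $\mathrm{push}_\lambda(M)$.
3. Compute $\sim_N$ by applying Fact 2.1 to the graph of $N=\mathrm{alph}(M)$.
4. Choose a set $R$ of representatives for $\sim_N$. Keep the transitions whose sources all lie in $R$, and redirect each to the representative of its target. Return this dwta $M_R$ with states $R$ and final states $R\cap F$.

**Corollary 5.3.** *Algorithm 1 turns any dwta $M$ into an equivalent minimal dwta in time $\mathcal O(|M|\log|Q|)$. The result also has the least size among all equivalent dwta.*

*Proof.* Lemmas 3.3 and 3.4 cover Step 1, and Steps 2 and 4 take linear time. In Step 3 we number the labels $\langle a,s\rangle$ by grouping, for each letter $a$, its at most $|Q|$ edges by weight. This costs $\mathcal O(\log|Q|)$ per edge, and Fact 2.1 then gives the time bound.

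Now let $M$ be the dwta after Step 2. By Theorem 5.2, every state is $\approx$-related to its representative. Hence $\sigma_{M_R}(x_1,\dots,x_k)\approx\sigma_M(x_1,\dots,x_k)$ for all monomials $x_i$ over $R$. By Lemma 3.2(1) and induction, the value of any tree $t$ in $M_R$ is $\approx$-related to $h(t)$. Applying $f$ gives $M_R(t)=M(t)$.

Let $M'$ be any dwta equivalent to $M$. By Lemma 3.2(2) with $s=0$, we have $h'(t)\ne0$ whenever $h(t)\neq0$. So for $q\in R$ the monomial $h'(t_q)$ is a non-zero multiple of a state $\iota(q)\in Q'$. If $\iota(p)=\iota(q)$, then the same lemma gives $p\equiv q$, and thus $p=q$. Therefore $|R|\le|Q'|$. Finally, if $\sigma(q_1,\dots,q_k)$ is a left-hand side in $M_R$, then $h$, and hence $h'$, is non-zero on $\sigma(t_{q_1},\dots,t_{q_k})$. So $\sigma(\iota(q_1),\dots,\iota(q_k))$ is a left-hand side in $M'$, and $|M_R|\le|M'|$. ∎

## 6. Testing equivalence

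We reduce the equivalence of two dwta to comparisons that each take place inside one of them.

> *In this section, $M$ and $M'$ are dwta over $\Sigma$, which we take to be trim by Lemma 3.3.*

Fix an access tree $t_q$ in $M'$ for each $q\in Q'$. The *translation* $g\colon X'\to X$ is the unique homogeneous map with $g(h'(t_q))=h(t_q)$ for all $q\in Q'$.

**Definition 6.1.** The dwta $M$ *covers* $M'$ if

- (a) $\sigma_M(g(q_1),\dots,g(q_k))\approx_Ms\,g(q)$ for every transition $\sigma(q_1,\dots,q_k)\xrightarrow{s}q$ of $M'$, and
- (b) $f(g(q))=1$ for every $q\in F'$.

**Lemma 6.2.** *For any choice of access trees, $M$ and $M'$ are equivalent if and only if each covers the other.*

*Proof.* Both directions pass through the statement
$$h(t)\approx_Mg(h'(t))\quad\text{for all trees } t \text{ with } h'(t)\ne0.\tag{$\dagger$}$$

Let the dwta be equivalent. If $h'(t)\neq0$, then $h'(t)=s\,h'(t_q)$ for some $s$ and $q$. Lemma 3.2(2) gives $h(t)\approx s\,h(t_q)=g(h'(t))$, so $(\dagger)$ holds. Write $h'(t_q)=r_q\,q$, so that $h(t_q)=r_q\,g(q)$. For a transition as in (a), apply $(\dagger)$ to $\sigma(t_{q_1},\dots,t_{q_k})$ and cancel $r_{q_1}\cdots r_{q_k}$. This gives (a). For $q\in F'$ we have $r_q\,f(g(q))=M(t_q)=M'(t_q)=r_q$, which gives (b). By symmetry, $M'$ also covers $M$.

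Conversely, let $M$ cover $M'$. We prove $(\dagger)$ by induction on $t=\sigma(t_1,\dots,t_k)$. Since $h'(t)\ne0$, we have $h'(t_i)=s_iq_i\ne0$, and $M'$ has a transition $\sigma(q_1,\dots,q_k)\xrightarrow{s}q$. The induction hypothesis, Lemma 3.2(1), and (a) yield
$$h(t)\approx s_1\cdots s_k\,\sigma_M(g(q_1),\dots,g(q_k))\approx s_1\cdots s_k\,s\,g(q)=g(h'(t)).$$
By $(\dagger)$ and (b), $M(t)=M'(t)$ whenever $M'(t)\ne0$. If $M'$ also covers $M$, then the same holds whenever $M(t)\ne0$. All remaining trees have weight $0$ in both dwta. ∎

**Theorem 6.3.** *Equivalence of $M$ and $M'$ is decidable in time $\mathcal O((|M|+|M'|)\log(|Q|+|Q'|))$.*

*Proof.* Run Steps 1–3 of Algorithm 1 on each dwta separately. By $(*)$ and Theorem 5.2, $x\approx y$ now holds exactly if $x=y=0$, or if $x=sp$ and $y=sq$ with $s\neq0$ and $p\sim_Nq$. This can be checked in constant time.

For each $q\in Q'$, let $\sigma(q_1,\dots,q_k)\xrightarrow{s}q$ be the transition by which the search of Lemma 3.3 first reaches $q$. Choose $t_q=\sigma(t_{q_1},\dots,t_{q_k})$. Then
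$$g(q)=s^{-1}\sigma_M(g(q_1),\dots,g(q_k)),$$
so we can compute $g$ in search order without building the trees. Computing $g$ and checking (a) and (b) takes at most two evaluations of an operation $\sigma_M$ per transition of $M'$, and thus time $\mathcal O(|M'|\log|Q|)$. Do the same with the roles exchanged, and apply Lemma 6.2. ∎

This completes the proof of the results of [HMQ18]. We close with an optional improvement. Lemma 6.2 only asks us to *verify* given instances of $\approx$. The method of Hopcroft and Karp [HK71] does this without pushing, without Fact 2.1, and without grouping weights. We use that $r$ union–find operations on $n$ elements take time $\mathcal O((r+n)\,\alpha(n))$, where $\alpha$ is the inverse Ackermann function [Tar75]. As in [Tar79], the pointers carry weights, which are multiplied during path compression.

**Proposition 6.4.** *Given the graph of $M$ and a list $E$ of pairs of monomials, we can decide whether $E\subseteq{\approx_M}$ in time $\mathcal O((|E|+|M|)\,\alpha(|Q|))$.*

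*Proof.* Keep a union–find forest on $Q$ whose pointers carry non-zero scalars. Following the pointers and multiplying defines a homogeneous map $\nu$ from $X$ to multiples of roots. Initially $\nu$ is the identity. Repeatedly remove a pair $(x,y)$ from $E$, and skip it if $\nu(x)=\nu(y)$. Otherwise reject unless

- $\nu(x)=sp$ and $\nu(y)=s'q$ with $s,s'\ne0$ and $p\ne q$,
- $f(sp)=f(s'q)$, and
- the edges leaving $p$ and $q$ have the same labels.

If all three hold, add $(sp\cdot a,\,s'q\cdot a)$ to $E$ for each of these labels $a$, and link the two roots so that $\nu(sp)=\nu(s'q)$. Accept when $E$ is empty.

Suppose that $E\subseteq{\approx}$ initially. Then this inclusion is invariant, and so is $z\approx\nu(z)$ for all $z\in X$. Since all states are live, no rejection occurs.

Suppose that the procedure accepts, and let $K=\{(x,y)\mid\nu(x)=\nu(y)\}$ for the final $\nu$. It contains every pair that was ever in $E$. It is also the least equivalence that is closed under scalars and contains the linked pairs $(sp,s'q)$. The pairs $(x,y)$ with $f(x)=f(y)$ and $(x\cdot a,y\cdot a)\in K$ for all letters $a$ form another such equivalence, which therefore contains $K$. Induction on words gives $K\subseteq{\approx}$.

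Charge the work for each link to the state that ceases to be a root and to its outgoing edges. At most $|M|$ pairs are ever added, and the time bound follows. ∎

With this procedure, the only logarithms left in the equivalence test come from the tries of Lemma 3.3. Storing the children of trie nodes in lazily initialized arrays [AHU74, Exercise 2.12] gives constant-time access, at the price of quadratic address space. Equivalence is then decided in time $\mathcal O((|M|+|M'|)\,\alpha(|Q|+|Q'|))$.

## References

[ABH+08] P. A. Abdulla, A. Bouajjani, L. Holík, L. Kaati, T. Vojnar. Computing simulations over tree automata. *Proc. TACAS*, LNCS 4963, 2008.

[AHU74] A. V. Aho, J. E. Hopcroft, J. D. Ullman. *The Design and Analysis of Computer Algorithms*. Addison-Wesley, 1974.

[Bor03] B. Borchardt. The Myhill-Nerode theorem for recognizable tree series. *Proc. DLT*, LNCS 2710, 2003.

[DHM11] F. Drewes, J. Högberg, A. Maletti. MAT learners for tree series: an abstract data type and two realizations. *Acta Inform.* 48, 2011.

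[Eis03] J. Eisner. Simpler and more general minimization for weighted finite-state automata. *Proc. HLT-NAACL*, 64–71, 2003.

[FV25] Z. Fülöp, H. Vogler. Characterization of deterministically recognizable weighted tree languages over commutative semifields by finitely generated and cancellative scalar algebras. arXiv:2509.14914, 2025.

[GCZW18] Y. Guellouma, H. Cherroun, D. Ziadi, B. W. Watson. From tree automata to string automata minimization. *Theory Comput. Syst.* 62, 2018.

[HK71] J. E. Hopcroft, R. M. Karp. A linear algorithm for testing equivalence of finite automata. Technical Report 71-114, Cornell University, 1971.

[HMQ18] T. Hanneforth, A. Maletti, D. Quernheim. Pushing for weighted tree automata. *Log. Methods Comput. Sci.* 14(1:5), 2018. arXiv:1702.00304.

[JM13] A. Jeż, A. Maletti. Hyper-minimization for deterministic tree automata. *Int. J. Found. Comput. Sci.* 24, 2013.

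[Mal09] A. Maletti. Minimizing deterministic weighted tree automata. *Inform. and Comput.* 207, 2009.

[Moh97] M. Mohri. Finite-state transducers in language and speech processing. *Comput. Linguist.* 23, 1997.

[MQ11] A. Maletti, D. Quernheim. Pushing for weighted tree automata. *Proc. MFCS*, LNCS 6907, 460–471, 2011.

[MQ14] A. Maletti, D. Quernheim. Hyper-minimization for deterministic weighted tree automata. *Proc. AFL*, EPTCS 151, 314–326, 2014.

[Tar75] R. E. Tarjan. Efficiency of a good but not linear set union algorithm. *J. ACM* 22, 1975.

[Tar79] R. E. Tarjan. Applications of path compression on balanced trees. *J. ACM* 26, 1979.

[VL08] A. Valmari, P. Lehtinen. Efficient minimization of DFAs with partial transition functions. *Proc. STACS*, 645–656, 2008. arXiv:0802.2826.
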